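\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}{\bf\thesection. #1}.}
\newcommand{\cL}{{\cal L}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{\bf Favard Type Theorems for $R$-Fractions\\ and Sylvester's Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Masson proved a Favard type theorem for recurrence relations of
type $R_I$ and another for those of type $R_{II}$. We derive both, under the
original hypotheses, from one short argument. The functional is read off from
a B\'ezout identity between two consecutive polynomials, and its existence,
uniqueness and normalization constants are obtained together.
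\end{abstract}

\bigskip
{\bf Running title}: Favard theorems for $R$-fractions

\bigskip
{\em 2020 Mathematics Subject Classification}: Primary 42C05,
Secondary 30B70, 41A21.

{\em Key words and phrases}. Favard's theorem, $R$-fractions, moment
functionals, biorthogonal rational functions, B\'ezout identity, Sylvester
matrix.

\vfill\eject

\sect{Introduction}
Favard's theorem recovers the moment functional of a system of orthogonal
polynomials from its three term recurrence relation \cite{Ch}. Analogous
results hold for Laurent polynomials \cite{He:Va} and for rational functions
\cite{He:Nj}. Ismail and Masson \cite{Is:Ma} established such theorems for the
recurrence relations
\begin{equation}\label{RI}
P_n(x)=(x-c_n)P_{n-1}(x)-\la_n(x-a_n)P_{n-2}(x)
\end{equation}
and
\begin{equation}\label{RII}
P_n(x)=(x-c_n)P_{n-1}(x)-\la_n(x-a_n)(x-b_n)P_{n-2}(x),
\end{equation}
which generate the denominators of the continued fractions of type $R_I$ and
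$R_{II}$, respectively. In both cases there is a functional that annihilates
$x^kS_n(x)$ for $0\le k<n$, where $S_n$ is $P_n$ divided by an explicit
product. These theorems underlie much of the later theory of biorthogonal
rational functions, see \cite{Zh}, \cite{De:Zh}.

The proofs in \cite{Is:Ma} select two of the functions $x^kS_n$ for each $n$
and prescribe the functional on them. The other orthogonality relations are
then reached by one induction and the moments by another. This presupposes that
the selected functions form a basis. Kim and Stanton \cite[\S2]{Ki:St} pointed
out the omission and supplied a proof for type $R_I$, and Kim and Song
\cite[\S3]{Ki:So} did the same for type $R_{II}$. Each of these papers
constructs an auxiliary basis by repeated division, compares it with the
selected functions, and finishes with an induction on two indices. The two
types need different selections and are treated separately. Another proof, due
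to Beckermann, Derevyagin and Zhedanov \cite[\S2.3]{Be:De:Zh}, integrates
against the Weyl function of a tridiagonal pencil. It assumes that the pencil
is bounded and that the interpolation points lie in its resolvent set.

Here we make no selection. We take {\em all} the functions $x^kS_n$,
$k\le n$, together with all the functions $x^kS_{n-1}$, $k\le n-1$. They form a
basis of a space of dimension $2n+1$, because consecutive $P_n$'s are
relatively prime. Every orthogonality relation is thus part of the definition
of a functional on one of these spaces, and a single use of the recurrence
relation shows that the functionals fit together. The auxiliary bases, the
double induction and the calculation of moments all disappear, and one proof
serves for both types.

The ingredients are classical. Our lemma amounts to the nonsingularity of the
Sylvester matrix of two relatively prime polynomials. Resultants of consecutive
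polynomials in a recurrence were evaluated by Schur, see \cite[\S6.71]{Sz}, and
an $R_I$ version is recorded in \cite[Proposition 5.9]{Is:Ja:Ki:St}. Relations
between the Euclidean algorithm and orthogonal polynomials are studied in
\cite{La:Pr}. The device of multiplying the recurrence relation by $x^k$ and
applying the functional is taken from \cite{Ch} and \cite{Is:Ma}. What appears
to be new is the construction of the functional from overlapping bases.

Section 2 contains the argument. In Sections 3 and 4 we specialize it to the
two Favard type theorems of \cite{Is:Ma} and their corollaries, with an example
of each type. Section 5 is a supplement on integral representations and is not
used in the preceding sections.

All parameters are complex, and the $a_n$'s and $b_n$'s need not be distinct.
We always take $P_{-1}:=0$ and $P_0:=1$, and empty products equal $1$. Results
in \cite{Is:Ma} are numbered as in the arXiv version; its Theorem 3.1 is
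Theorem 3.5 of the journal version.

\sect{A theorem for both types}
Put
\[
\begin{array}{lll}
w_n(x):=x-a_n, & \ep:=0 & \mbox{for type } R_I,\\[2pt]
w_n(x):=(x-a_n)(x-b_n),\quad & \ep:=1\quad & \mbox{for type } R_{II},
\end{array}
\]
so that $\ep$ is the coefficient of $x^2$ in $w_n$. Both \eqref{RI} and
\eqref{RII} become
\begin{equation}\label{rec}
P_n=(x-c_n)P_{n-1}-\la_nw_nP_{n-2},
\end{equation}
and $\deg P_n\le n$. The hypotheses of \cite{Is:Ma} are
\begin{equation}\label{hyp}
\la_{n+1}\ne0,\qquad P_n \mbox{ and } w_{n+1} \mbox{ have no common zero},
\qquad n\ge1.
\end{equation}
Let $D_n:=w_2w_3\cdots w_{n+1}$ and $S_n:=P_n/D_n$. Division of \eqref{rec} by
$D_{n-1}$ gives
\begin{equation}\label{recS}
\la_nS_{n-2}=(x-c_n)S_{n-1}-w_{n+1}S_n,\qquad n\ge2.
\end{equation}
The space
\[
W_n:=\{p/D_n:\ p \mbox{ a polynomial},\ \deg p\le 2n\}
\]
has dimension $2n+1$, and $W_{n-1}\subset W_n$ since $\deg w_{n+1}\le2$. Let $W$
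be the union of the $W_n$'s.

\begin{thm}\label{main}
Assume \eqref{hyp}. Then $W$ is spanned by $\{x^kS_n:0\le k\le n<\infty\}$.
Given numbers $N_0,N_1,\dots$, a linear functional $\cL$ on $W$ with
\begin{equation}\label{orth}
\cL[x^kS_n]=N_n\,\delta_{k,n},\qquad 0\le k\le n<\infty,
\end{equation}
exists if and only if
\begin{equation}\label{recN}
\ep N_n-N_{n-1}+\la_nN_{n-2}=0,\qquad n\ge2,
\end{equation}
and it is then unique.
\end{thm}
{\bf Proof}. By Lemma \ref{bez} below, for $n\ge1$ the functions
\[
x^kS_n\quad(0\le k\le n),\qquad x^kS_{n-1}\quad(0\le k\le n-1)
\]
form a basis of $W_n$. This proves the spanning and the uniqueness. Let $\cL_n$
be the functional on $W_n$ whose values on this basis are those demanded by
\eqref{orth}. Then $\cL$ exists if and only if $\cL_n$ extends $\cL_{n-1}$ for
every $n\ge2$.

The two functionals agree on the $x^kS_{n-1}$ by definition. The other basis
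elements of $W_{n-1}$ are $x^kS_{n-2}$, $0\le k\le n-2$, and for them
\eqref{recS} gives
\begin{align*}
\la_n\cL_n[x^kS_{n-2}]&=\cL_n[x^k(x-c_n)S_{n-1}]-\cL_n[x^kw_{n+1}S_n]\\
&=(N_{n-1}-\ep N_n)\,\delta_{k,n-2}.
\end{align*}
Since $\cL_{n-1}[x^kS_{n-2}]=N_{n-2}\,\delta_{k,n-2}$ and $\la_n\ne0$, agreement
is equivalent to \eqref{recN}.

\begin{lem}\label{bez}
Assume \eqref{hyp} and let $n\ge1$. Every $f\in W_n$ can be written in exactly
one way as
\begin{equation}\label{AB}
f=AS_n+BS_{n-1},\qquad \deg A\le n,\quad \deg B\le n-1,
\end{equation}
with polynomials $A$ and $B$.
\end{lem}
{\bf Proof}. Put $G_n:=w_{n+1}P_{n-1}$. The right side of \eqref{AB} is
$(AP_n+BG_n)/D_n$ and lies in $W_n$. The pairs $(A,B)$ form a space of dimension
$2n+1$, so it suffices to show that $AP_n+BG_n=0$ forces $A=B=0$.

First, $P_n$ is prime to $G_n$. For $n=1$ this is \eqref{hyp}. If it holds for
$n-1$, then $P_n=(x-c_n)P_{n-1}-\la_nG_{n-1}$ is prime to $P_{n-1}$, and it is
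prime to $w_{n+1}$ by \eqref{hyp}.

Second, $\deg P_n=n$ or $\deg G_n=n+1$. Indeed the coefficients $p_n$ of $x^n$
in $P_n$ satisfy $p_0=p_1=1$ and $p_n=p_{n-1}-\ep\la_np_{n-2}$. If $\ep=0$ they
all equal $1$. If $\ep=1$ then $p_n$ and $p_{n-1}$ cannot both vanish, for
otherwise $p_{n-2}=\dots=p_0=0$.

Now $AP_n+BG_n=0$ implies that $P_n$ divides $B$ and $G_n$ divides $A$. By the
degree bounds one of $A$, $B$ is zero. So is the other, because by \eqref{hyp}
neither $P_n$ nor $G_n$ is the zero polynomial.

\medskip
\noindent{\bf Remark.} The proof gives a rule for evaluating the functional. If
$\alpha$ is the coefficient of $x^n$ in $A$ and $\beta$ is the coefficient of
$x^{n-1}$ in $B$, then
\begin{equation}\label{rule}
\cL[AS_n+BS_{n-1}]=\alpha N_n+\beta N_{n-1}.
\end{equation}
The argument also applies without change to $w_n=1$, $\ep=0$, where it yields
the algebraic form of Favard's original theorem.

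\sect{$R_I$-fractions}
For the recurrence relation \eqref{RI} it is customary to write $R_n$ in place
of $S_n$, that is
\[
R_n(x):=P_n(x)\Big/\prod_{j=1}^n(x-a_{j+1}).
\]
The next two statements are Theorem 2.1 and Corollary 2.2 of \cite{Is:Ma}.

\begin{thm}\label{thmI}
Let $\{P_n\}$ satisfy \eqref{RI}, with $\la_{n+1}\ne0$ and $P_n(a_{n+1})\ne0$
for $n\ge1$, and let $\la_1$ be given. There is exactly one linear functional
$\cL$ on the span of $\{x^kR_n: k,n\ge0\}$ such that $\cL[1]=\la_1$ and
\[
\cL[x^kR_n]=0,\qquad 0\le k<n.
\]
This span contains $x^n$ and $\prod_{j=1}^n(x-a_{j+1})^{-1}$ for all $n$, so the
values of $\cL$ on these functions are determined by the sequences
$\{a_{n+1},c_n,\la_n\}_{n\ge1}$.
\end{thm}
{\bf Proof}. Here every quotient $p/D_n$, with $p$ a polynomial, belongs to $W$.
Indeed over the denominator $D_m$, $m\ge n$, its numerator has degree
$\deg p+m-n$, which is at most $2m$ for large $m$. Hence $W$ contains $x^n$,
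$1/D_n$ and all the $x^kR_n$, and by Theorem \ref{main} it is the span in
question. With $\ep=0$ the relation \eqref{recN} reads $N_n=\la_{n+1}N_{n-1}$,
$n\ge1$. It has exactly one solution with $N_0=\la_1$, and Theorem \ref{main}
applies.

\begin{cor}
The functional of Theorem \ref{thmI} satisfies
\[
\cL[P_nR_n]=\cL[x^nR_n]=\la_1\la_2\cdots\la_{n+1},\qquad n\ge0.
\]
\end{cor}
{\bf Proof}. The product is the solution $N_n$ just found, and $P_n$ is monic of
degree $n$.

\bigskip
{\bf Example 3.1: Quadrature}. The rule \eqref{rule} contains the Gauss type
quadrature formula for $\cL$. Let $n\ge1$, $\deg p\le2n-1$, and write
$p=AP_n+BG_n$ as in Lemma \ref{bez}. Since $\deg G_n=n$, comparison of degrees
gives $\alpha=0$. Suppose that the zeros $x_1,\dots,x_n$ of $P_n$ are simple.
Then $B(x_j)=p(x_j)/G_n(x_j)$, Lagrange interpolation gives
$\beta=\sum_jB(x_j)/P_n'(x_j)$, and therefore
\begin{equation}
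\cL[p/D_n]=\la_1\cdots\la_n\sum_{j=1}^n
\frac{p(x_j)}{(x_j-a_{n+1})\,P_{n-1}(x_j)\,P_n'(x_j)}.
\end{equation}
The case $n=1$, $p=1$ is the value $\cL[1/(x-a_2)]=-\la_1/P_1(a_2)$ found in
\cite{Is:Ma}.

\sect{$R_{II}$-fractions}
For the recurrence relation \eqref{RII} we have
\[
S_n(x)=P_n(x)\Big/\prod_{j=1}^n(x-a_{j+1})(x-b_{j+1}).
\]
The next two statements are Theorem 3.1 and Corollary 3.2 of \cite{Is:Ma}.

\begin{thm}\label{thmII}
Let $\{P_n\}$ satisfy \eqref{RII}, with $\la_{n+1}\ne0$, $P_n(a_{n+1})\ne0$ and
$P_n(b_{n+1})\ne0$ for $n\ge1$, and let $N_0$, $N_1$ be given. There is exactly
one linear functional $\cL$ on the span of $\{x^kS_n:0\le k\le n<\infty\}$ such
that $\cL[1]=N_0$, $\cL[xS_1]=N_1$ and
\[
\cL[x^kS_n]=0,\qquad 0\le k<n.
\]
This span contains
\begin{equation}\label{mom}
\prod_{j=1}^n(x-a_{j+1})^{-1}\prod_{k=1}^m(x-b_{k+1})^{-1},\qquad m,n\ge0,
\end{equation}
so the values of $\cL$ on these functions are uniquely determined.
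\end{thm}
{\bf Proof}. With $\ep=1$ the relation \eqref{recN} has exactly one solution
with the given $N_0$ and $N_1$, and Theorem \ref{main} applies. The function
\eqref{mom} lies in $W_{\max(m,n)}$.

\begin{cor}
For the functional of Theorem \ref{thmII} the numbers $N_n=\cL[x^nS_n]$ satisfy
$N_n-N_{n-1}+\la_nN_{n-2}=0$, $n\ge2$.
\end{cor}
{\bf Proof}. This is \eqref{recN}.

\bigskip
{\bf Example 4.1: A Drop in Degree}. The hypotheses do not imply $\deg P_n=n$,
which explains the alternative in the proof of Lemma \ref{bez}. Take $c_n=0$,
$\la_n=1$, $a_n=1$ and $b_n=-1$. Then $P_n(\pm1)=(\pm1)^n$, so \eqref{hyp}
holds, while $P_1=x$ and $P_2=1$. The basis of $W_2$ consists of the polynomials
\[
1,\quad x,\quad x^2,\quad x^3-x,\quad x^4-x^2
\]
divided by $(x^2-1)^2$. From $1=(1-x^2)S_2+xS_1$ we get $\cL_2[1]=N_1-N_2$. This
equals $\cL_1[1]=N_0$ precisely when \eqref{recN} holds for $n=2$.

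\sect{Integral representations}
Theorems 2.3 and 3.3 of \cite{Is:Ma} identify $\cL$ with an integral when the
continued fraction converges to a Stieltjes transform. The mode of convergence
is not specified there. We add a version in which it is assumed to be uniform
near the interpolation points, and we make no claim under weaker assumptions.
The passage from interpolation to orthogonality is standard, see
\cite[Lemma 6.1.2]{St:To} and \cite{Be:De:Zh}. The relative primality found in
Section 2 takes care of convergents whose denominators vanish at an
interpolation point.

Let $Q_0:=0$, $Q_1:=1$, and let $Q_n$ satisfy \eqref{rec} for $n\ge2$. Thus
$\deg Q_n\le n-1$, and $Q_n/P_n$ is the $n$th convergent of the continued
fraction. We call the zeros of $w_2,w_3,\dots$ the nodes.

\begin{thm}
Assume \eqref{hyp}. Let $\mu$ be a finite complex Borel measure whose support
$\Gamma$ contains no node, and suppose that
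\[
\frac{Q_m(z)}{P_m(z)}\to F(z):=\int_\Gamma\frac{d\mu(t)}{z-t}
\]
uniformly in some neighborhood of each node. For type $R_I$ suppose also that
$\Gamma$ is bounded and that the convergence is uniform near $\infty$. Then
$f\mapsto\int_\Gamma f\,d\mu$ is the functional of Theorem \ref{thmI} with
$\la_1=1$, or that of Theorem \ref{thmII} with $N_0=\mu(\Gamma)$ and
$N_1=N_0-1$, according to the type.
\end{thm}
{\bf Proof}. Fix $n\ge1$ and put $E_n:=(P_nF-Q_n)/D_n$. As a sequence in $m$,
$P_nQ_m-Q_nP_m$ satisfies \eqref{rec}. It vanishes at $m=n$ and, by induction on
$n$, equals $\la_2\cdots\la_{n+1}D_n$ at $m=n+1$. Hence for $m>n$
\begin{equation}\label{err}
P_n\,\frac{Q_m}{P_m}-Q_n=D_n\,\frac{T_m}{P_m},
\end{equation}
where $T_m$ is a polynomial of degree at most $m-n-1$. Consecutive $P_m$'s are
relatively prime, so at a node $\xi$ we have $P_m(\xi)\ne0$ for infinitely many
$m$. For these $m$ the left side of \eqref{err} vanishes at $\xi$ at least to
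the same order as $D_n$. By Weierstrass' theorem so does its limit, and $E_n$ is
analytic at every node. For type $R_I$ we have $T_m/P_m=O(z^{-n-1})$ at
$\infty$, and the same theorem gives $E_n=O(z^{-n-1})$.

Let $f=x^kS_n$, $0\le k\le n$, and let $g$ be its polynomial part. At a node
$\xi$,
\[
\int_\Gamma\frac{d\mu(t)}{(t-\xi)^{j}}=-\Res_{z=\xi}\frac{F(z)}{(z-\xi)^{j}},
\qquad j\ge1.
\]
We expand $f$ in partial fractions and use $fF=z^kQ_n/D_n+z^kE_n$. With $[h]$
denoting the coefficient of $1/z$ in the expansion of $h$ at $\infty$, the
result is
\begin{equation}\label{int}
\int_\Gamma f\,d\mu
=\int_\Gamma g\,d\mu-\sum_{D_n(\xi)=0}\Res_{z=\xi}\,(fF)
=\int_\Gamma g\,d\mu-\big[z^kQ_n/D_n\big].
\end{equation}

For type $R_{II}$ and $k<n$ we have $g=0$ and $z^kQ_n/D_n=O(z^{-2})$, so
\eqref{int} vanishes. For $k=n=1$ it equals $\mu(\Gamma)-1$.

For type $R_I$ we have $\int_\Gamma g\,d\mu=[gF]=[fF]$, so \eqref{int} equals
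$[z^kE_n]$, which vanishes for $k<n$. Moreover $E_1=O(z^{-2})$ gives
$\mu(\Gamma)=\lim_{z\to\infty}zF(z)=1$. In both cases the uniqueness in
Theorems \ref{thmI} and \ref{thmII} completes the proof.

\end{document}
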